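\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\HH}{\operatorname{H}}
\newcommand{\cH}{\check{\mathrm H}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\gv}{\operatorname{gv}}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title{The homology and bounded cohomology of the \\ simple left orderable groups arising from flows}
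\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every degree, the integral homology and the bounded cohomology of the finitely generated simple left orderable groups of Hyde--Lodha and of Matte Bon--Triestino. The homology consists of two copies of the symmetric algebra on the first \v{C}ech cohomology group of the underlying lamination. The bounded cohomology vanishes in positive degrees for all separable dual coefficients, in particular for all unitary representations. So even this much vanishing cannot replace amenability in Witte Morris's Theorem. This answers a question and proves a conjecture of Fournier-Facio and Lodha.
\end{abstract}

\section{Introduction}

A group is \emph{left orderable} if some total order on it is preserved by all left translations, and \emph{indicable} if it has $\Z$ as a quotient. Witte Morris proved that a nontrivial finitely generated left orderable group is indicable as soon as it is amenable \cite{WM}. Navas asked whether amenability can be weakened here to the vanishing of $\HH^2_b(G;\R)$ \cite[Question 8]{Navas}.

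The natural test cases are the finitely generated simple left orderable groups. The first two families to be found were the groups $G_\rho$ of Hyde and Lodha \cite{HL}, built from a quasi-periodic labelling $\rho$, and the groups $T(\varphi)$ of Matte Bon and Triestino \cite{MBT}, built from an infinite minimal subshift $\varphi$. Fournier-Facio and Lodha settled Navas's question by showing that $\HH^2_b(G_\rho;\R)$ and $\HH^2_b(G_\rho;\Z)$ vanish \cite{FFL}. They conjectured that the second bounded cohomology of $T(\varphi)$ vanishes as well, and they asked about higher degrees.

\begin{question}[{\cite[Question 1.4]{FFL}}]
\label{q}
Can a finitely generated left orderable group that is not indicable satisfy $\HH^n_b(G;\R)=0$ for all $n\geq 1$? Is this the case for $G_\rho$?
\end{question}

Their argument goes through central extensions, so it is tied to degree two and to trivial coefficients. Vanishing in all degrees has since been proved for Thompson's group $F$ by Monod \cite{lamp}, and for all groups with commuting cyclic conjugates in \cite{CFFLM}. That criterion does not apply to a finitely generated nonabelian group, since such a group cannot commute with a conjugate of itself. For ordinary homology, the closest earlier result is the computation by Ghys and Sergiescu for Thompson's groups \cite{GS}. \\

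We treat both families at once. Let $D$ be the infinite cyclic or infinite dihedral group, acting in the standard way on $\R$, and acting on a Cantor set $X$. The quotient $\Lambda=(X\times\R)/D$ is a compact one-dimensional lamination when the action on $X$ is free. In Section \ref{s:groups} we recall the group $G(X)$ of dyadic piecewise linear homeomorphisms along its leaves. The groups $T(\varphi)$ and $G_\rho$ are of this form, for free minimal actions of the cyclic and of the dihedral group respectively. In both cases $\Lambda$ is connected.

\begin{theorem}
\label{thm:homology}
Suppose that $D$ acts freely on $X$ and that $\Lambda$ is connected. Let $K=\cH^1(\Lambda;\Z)$. Then $\HH_1(G(X);\Z)=0$, and for every $n\geq 0$
$$\HH_{2n}(G(X);\Z)\;\cong\;\HH_{2n+3}(G(X);\Z)\;\cong\;\Sym^n K .$$
\end{theorem}

For $T(\varphi)$, the group $K$ is the dimension group $C(X,\Z)/\{f-f\circ\varphi\}$ of the subshift, which is therefore the Schur multiplier of $T(\varphi)$. The third homology group is always $\Z$. In contrast, no cohomology class of positive degree is bounded, and much more is true.

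\begin{theorem}
\label{thm:bounded}
Suppose that $D$ acts freely on $X$. Then $\HH^n_b(G(X);V)=0$ for every $n\geq1$ and every dual Banach module $V$ that is separable or reflexive.

If $D$ is cyclic and the action is not free, then $\HH^2_b(G(X);\R)\neq0$.
\end{theorem}

Taking $V=\R$ answers Question \ref{q} positively and proves the conjecture on $T(\varphi)$. Some restriction on the coefficients is necessary, because vanishing for all dual modules characterises amenability \cite{Johnson}.

Together, the two theorems determine the integral bounded cohomology. We write $\widehat M=\Hom(M,\R/\Z)$.

\begin{corollary}
\label{cor:integral}
Under the hypotheses of Theorem \ref{thm:homology}, we have $\HH^2_b(G(X);\Z)=0$ and
$$\HH^{2n+1}_b(G(X);\Z)\cong\widehat{\Sym^nK}\quad(n\geq1),\qquad \HH^{2n+4}_b(G(X);\Z)\cong\widehat{\Sym^nK}\quad(n\geq0).$$
\end{corollary}

Thus the integral vanishing proved in \cite{FFL} does not persist: for instance $\HH^4_b(G_\rho;\Z)\cong\R/\Z$. \\

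Both theorems come from one construction. We cut $\Lambda$ along a closed set that meets each leaf at most once, and consider the elements that are trivial near the cut. They form a directed union of finite powers of the commutator subgroup $F'$. Subgroups of this kind already appear in \cite{HLNR,MBT} and \cite[Proposition 4.7]{FFL}, and the idea of breaking orbits goes back to Putnam \cite{Putnam}. The main new point is that different cuts are \emph{independent}: the group acts transitively on any finite product of the corresponding coset spaces. It therefore acts on their join, with a simplex as quotient. Coset complexes are classical \cite{AH}, and our use of them in bounded cohomology follows the pattern of Monod and Nariman \cite{MN}. Having uncountably many independent cuts is what allows nontrivial coefficients.

Our results are confined to the groups $G(X)$. They give no positive criterion for indicability, and they do not settle the other problems of \cite{Navas}. Even for these groups, the method stops when there are closed leaves.

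\begin{question}
What is $\HH^\bullet_b(G(X);\R)$ when $X$ is a full shift?
\end{question}

\textbf{Notation:} Groups are discrete and act on the left. Homology and \v{C}ech cohomology have integral coefficients unless stated otherwise, and $\cH_c$ denotes compact supports. Symmetric powers are taken over $\Z$, with $\Sym^0M=\Z$ and $\Sym^{-1}M=0$.

\section{Bounded cohomology and independent families}
\label{s:BC}

A \emph{dual Banach $G$-module} is the dual $V$ of a Banach space on which $G$ acts by linear isometries. Separability refers to the norm topology of $V$. The bounded cohomology $\HH^\bullet_b(G;V)$ is the cohomology of the complex $\ell^\infty(G^{\bullet+1},V)^G$ with the homogeneous differential; see \cite{monod}. We use the following criterion, which builds on \cite{lamp}.

\begin{theorem}[{\cite[Theorem 1.3]{CFFLM}}]
\label{thm:ccc}
Let $\Gamma$ be a group. Suppose that for every finitely generated $H\leq\Gamma$ there is $t\in\Gamma$ such that $H$ commutes with $t^pHt^{-p}$ for all $p\geq1$. Then $\HH^n_b(\Gamma;V)=0$ for all $n\geq1$ and all separable dual Banach $\Gamma$-modules $V$.
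\end{theorem}

\subsection{Independent families}

\begin{definition}
A family $(H_i)_{i\in I}$ of subgroups of $G$ is \emph{independent} if $G$ acts transitively on $\prod_{i\in A}G/H_i$ for every finite nonempty $A\subset I$. We write $H_A=\bigcap_{i\in A}H_i$.
\end{definition}

For such a family, $G/H_A=\prod_{i\in A}G/H_i$. If $A$ and $B$ are disjoint, then $G$ is transitive on $G/H_A\times G/H_B$, that is, $G=H_AH_B$.

\begin{lemma}
\label{lem:invariants}
Let $(H_i)_{i\in I}$ be an independent family with $I$ uncountable, and let $G$ act by linear isometries on a separable Banach space $V$. Then for every $m\geq1$ there is $A\subset I$ of size $m$ with $V^{H_A}=V^G$.
\end{lemma}

\begin{proof}
Suppose not. Take uncountably many pairwise disjoint sets $A$ of size $m$, and for each of them a vector $v_A\in V^{H_A}$ with $\sup_{g\in G}\|gv_A-v_A\|=1$. Let $A\neq B$ be two of these sets. Any $g\in G$ can be written as $g=hk$ with $h\in H_A$ and $k\in H_B$. Then
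$$\|gv_B-v_B\|=\|hv_B-v_B\|\leq2\|v_A-v_B\|.$$
So the vectors $v_A$ are at pairwise distance at least $1/2$, which contradicts separability.
\end{proof}

\begin{proposition}
\label{prop:criterion}
Let $(H_i)_{i\in I}$ be an independent family with $I$ uncountable, and let $V$ be a separable dual Banach $G$-module. Suppose that $\HH^q_b(H_A;V)=0$ for all $q\geq1$ and all finite nonempty $A$. Then $\HH^n_b(G;V)=0$ for all $n\geq1$.
\end{proposition}

\begin{proof}
Fix $N>n$. By Lemma \ref{lem:invariants} there are $N+1$ indices, which we call $0,\dots,N$, such that $V^{H_A}=V^G$ for $A=\{0,\dots,N\}$. The same then holds for every nonempty subset of it. Let $\Delta$ be the join of the discrete sets $G/H_0,\dots,G/H_N$. We say that the vertices in $G/H_i$ have colour $i$. The bounded $V$-valued $p$-cochains of $\Delta$ form the module
$$C^p=\bigoplus_{|A|=p+1}\ell^\infty(G/H_A,V),\qquad C^{-1}=V.$$

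We claim that $C^\bullet$ has a bounded linear contracting homotopy in degrees less than $N$. Choose a vertex $v_i$ of each colour. On the augmented chain complex of $\Delta$, set $s_i(\tau)=v_i*\tau$ if the simplex $\tau$ has no vertex of colour $i$, and $s_i(\tau)=0$ otherwise. The chain map $\pi_i=1-\partial s_i-s_i\partial$ kills the simplices with no vertex of colour $i$. If $w$ has colour $i$, it sends $w*\tau$ to $(w-v_i)*\tau$. Hence $\pi_0\cdots\pi_N$ vanishes in degrees less than $N$. This composite is chain homotopic to the identity, by a homotopy that takes each simplex to a signed sum of a bounded number of simplices. Dualising proves the claim.

Now consider the double complex $\ell^\infty(G^{q+1},C^p)^G$ with $p,q\geq0$. For fixed $q$ it is isomorphic to $\ell^\infty(G^q,C^\bullet)$. By the claim, its cohomology is $\ell^\infty(G^{q+1},V)^G$ for $p=0$ and vanishes for $0<p<N$. So the total complex has cohomology $\HH^n_b(G;V)$ in degree $n$.

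For fixed $p$, Shapiro's Lemma \cite[Proposition 10.1.3]{monod} gives the cohomology $\bigoplus_{|A|=p+1}\HH^q_b(H_A;V)$. This is zero for $q\geq1$. For $q=0$ we obtain the cochain complex of an $N$-simplex with constant coefficients $V^G$. So the total complex has no cohomology in positive degrees.
\end{proof}

\subsection{Homology of diagrams}

A \emph{diagram} $M_\bullet$ consists of an abelian group $M_A$ for each finite nonempty $A\subset\N$, together with compatible maps $M_B\to M_A$ for $A\subset B$. We denote by $h_p(M_\bullet)$ the homology of the complex $\bigoplus_{|A|=p+1}M_A$, with the simplicial boundary. A short exact sequence of diagrams gives a long exact sequence. A constant diagram $M$ has $h_0=M$ and no other homology.

\begin{lemma}
\label{lem:ss}
If $(H_i)_{i\in\N}$ is an independent family, there is a spectral sequence
$$E^2_{p,q}=h_p(\HH_q(H_\bullet))\Longrightarrow\HH_{p+q}(G).$$
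\end{lemma}

\begin{proof}
The join of the infinitely many nonempty sets $G/H_i$ is contractible. By independence, the simplex spanned by the trivial cosets contains exactly one simplex from each $G$-orbit. Its face $A$ has stabiliser $H_A$, which fixes it pointwise. The statement is the equivariant homology spectral sequence of this action \cite[VII.7 and VII.8]{Brown}.
\end{proof}

The following computation will give the second page.

\begin{lemma}
\label{lem:koszul}
For $i\in\N$, let $E_i$ be a free abelian group and $u_i$ a member of a basis of $E_i$. Let $E_A=\bigoplus_{i\in A}E_i$, with the projections as maps, and let $u_A=\sum_{i\in A}u_i$. Suppose that
$$0\to\Z\xrightarrow{\,u_\bullet\,}E_\bullet\to K_\bullet\to K\to0$$
is an exact sequence of diagrams, where $K$ is constant and torsion-free. Then
$$h_0(\Sym^nK_\bullet)\cong\Sym^nK,\qquad h_1(\Sym^nK_\bullet)\cong\Sym^{n-1}K,$$
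and $h_p(\Sym^nK_\bullet)=0$ for $p\geq2$.
\end{lemma}

\begin{proof}
Let $m\geq1$. The diagram $\Sym^mE_\bullet$ is a direct sum indexed by the monomials in the basis elements. If a monomial involves exactly the indices in $T$, its summand is $\Z$ for $A\supset T$ and zero otherwise. Up to a shift, the complex of this summand is the augmented chain complex of the simplex on $\N\setminus T$, which is exact. So $\Sym^mE_\bullet$ has no homology.

Let $L_A=E_A/\Z u_A$, a free abelian group. Multiplication by $u_A$ gives exact sequences
$$0\to\Sym^{m-1}E_\bullet\to\Sym^mE_\bullet\to\Sym^mL_\bullet\to0.$$
Hence the only homology of $L_\bullet$ is $h_1(L_\bullet)=\Z$, and $\Sym^mL_\bullet$ has no homology for $m\geq2$.

Filter $\Sym^nK_A$ by the subgroups $\mathcal F^m_A=L_A^m\cdot\Sym^{n-m}K_A$. The natural map
$$\Sym^mL_A\otimes\Sym^{n-m}K\to\mathcal F^m_A/\mathcal F^{m+1}_A$$
is an isomorphism. This is clear when $K_A\to K$ splits, and the general case follows by writing $K$ as the union of its finitely generated subgroups, which are free. For the same reason, the symmetric powers of $K$ are flat. Therefore the only homology of $\mathcal F^1_\bullet$ is $\Sym^{n-1}K$, in degree one. The quotient $\mathcal F^0_\bullet/\mathcal F^1_\bullet$ is the constant diagram $\Sym^nK$. The long exact sequence gives the result.
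\end{proof}

\section{The groups $G(X)$}
\label{s:groups}

An increasing homeomorphism between intervals is \emph{dyadic} if it is piecewise of the form $t\mapsto2^kt+b$, with $k\in\Z$ and $b\in\Z[\frac12]$, and its breakpoints form a locally finite subset of $\Z[\frac12]$. An interval is dyadic if it is bounded and its endpoints are distinct elements of $\Z[\frac12]$. For an isometry $d$ of $\R$, we write $\sgn(d)=\pm1$ according as it preserves or reverses the orientation.

\subsection{Thompson's group $F'$ and its homology}

For an open dyadic interval $J$, let $F'_J$ be the group of dyadic homeomorphisms of $\R$ supported in a compact subset of $J$. It is isomorphic to the commutator subgroup $F'$ of Thompson's group $F$. Any two compact dyadic intervals are related by a dyadic homeomorphism \cite{CFP}. Consequently, every dyadic homeomorphism between compact dyadic subintervals of $J$ extends to an element of $F'_J$.

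\begin{theorem}[Ghys--Sergiescu \cite{GS}]
\label{thm:GS}
There is a map $BF'\to\Omega S^3$ inducing an isomorphism in integral homology. Thus $\HH_q(F')$ is $\Z$ for even $q$ and zero for odd $q$. If $\alpha$ generates $\HH^2(F';\Z)$, then $\alpha^n/n!$ generates $\HH^{2n}(F';\Z)$.
\end{theorem}

We need to know the maps induced by certain homomorphisms. The first lemma reduces this to degree two.

\begin{lemma}
\label{lem:sym}
Let $\Gamma$ be a directed union of finite direct powers of $F'$. Then $\Gamma$ has no homology in odd degrees, and $\HH_{2n}(\Gamma)\cong\Sym^n\HH_2(\Gamma)$. This isomorphism is natural for homomorphisms between such groups.
\end{lemma}

\begin{proof}
For any group $\Gamma$, the diagonal $\Gamma\to\Gamma^n$ and the K\"unneth projection give a natural map $\HH_{2n}(\Gamma)\to\HH_2(\Gamma;\Q)^{\otimes n}$. Project to the symmetric power and divide by $n!$ to get
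$$\delta:\HH_{2n}(\Gamma)\to\Q\otimes\Sym^n\HH_2(\Gamma).$$
As a polynomial function on $\HH^2(\Gamma;\Q)$, the element $\delta(z)$ is $\beta\mapsto\langle\beta^n/n!,z\rangle$.

Let $\Gamma=(F')^k$, and let $\alpha_j$ be the pullback of $\alpha$ from the $j$-th factor. For $\beta=\sum t_j\alpha_j$ we have
$$\frac{\beta^n}{n!}=\sum_{n_1+\dots+n_k=n}\ \prod_jt_j^{n_j}\cdot\prod_j\frac{\alpha_j^{n_j}}{n_j!}.$$
By Theorem \ref{thm:GS}, the homology of $\Gamma$ is free and lies in even degrees, and the classes $\prod_j\alpha_j^{n_j}/n_j!$ form a basis of $\HH^{2n}(\Gamma;\Z)$. So $\delta$ takes the dual basis to the monomials. It is therefore an isomorphism onto $\Sym^n\HH_2(\Gamma)$. The general case follows by taking direct limits.
\end{proof}

\begin{lemma}
\label{lem:gv}
There are generators $z_J\in\HH_2(F'_J)$ with the following property. Let $d_1,\dots,d_r$ be isometries of the form $t\mapsto\pm t+n$ with $n\in\Z$, such that the $d_jJ$ are pairwise disjoint subintervals of $J'$. Then the homomorphism
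$$F'_J\to F'_{J'}:f\mapsto\prod_jd_jfd_j^{-1}$$
sends $z_J$ to $\big(\sum_j\sgn(d_j)\big)z_{J'}$.
\end{lemma}

\begin{proof}
We use the discrete Godbillon--Vey cocycle of \cite{GS}. Let $v_f(t)\in\Z^2$ be the pair of base two logarithms of the left and right slopes of $f$ at $t$, and set
$$\gv(f,g)=\sum_{t\in\R}\det\big(v_f(g(t)),v_g(t)\big).$$
The sum is finite, since both vectors lie on the diagonal for all but finitely many $t$. The chain rule shows that $\gv$ is a cocycle.

Fix a dyadic point $c\in J$. Let $f\in F'_J$ be supported to the left of $c$, with left slope $2$ at $c$. Let $g\in F'_J$ be supported to the right of $c$, with right slope $2$ at $c$. These elements commute, and $\gv(f,g)-\gv(g,f)=2$. So $\gv$ does not vanish on $\HH_2(F'_J)\cong\Z$. Let $z_J$ be the generator on which it is positive.

If $J\subset J'$, then every finite subset of $F'_{J'}$ can be conjugated into $F'_J$. So the inclusion is surjective on $\HH_2$, and $\gv(z_J)$ does not depend on $J$. Finally, conjugation by a reflection exchanges the two entries of $v_f$. Hence the homomorphism in the statement pulls $\gv$ back to $\big(\sum_j\sgn(d_j)\big)\gv$.
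\end{proof}

\subsection{The definition of $G(X)$}

From now on $D$ is one of the groups $\{t\mapsto t+n\}$ and $\{t\mapsto\pm t+n\}$, where $n$ ranges over $\Z$, and $X$ is a Cantor set with an action of $D$. The diagonal action on $X\times\R$ is proper and cocompact. Its quotient is $\Lambda$, which is connected whenever $X$ has a dense orbit.

\begin{definition}
The group $G(X)$ consists of the homeomorphisms of $X\times\R$ of the form $g(x,t)=(x,g_x(t))$ such that:
\begin{enumerate}
\item each $g_x$ is a dyadic homeomorphism of $\R$;
\item for each compact interval $J$, the map $x\mapsto g_x|_J$ is locally constant;
\item $g$ commutes with $D$, that is, $g_{dx}=dg_xd^{-1}$ for all $d\in D$.
\end{enumerate}
\end{definition}

This is a countable group. If $D$ is cyclic and acts freely, with $t\mapsto t-1$ acting as $\varphi$, then $\Lambda$ is the suspension of $\varphi$ and $G(X)$ is the group $T(\varphi)$. It is left orderable, it is simple if $\varphi$ is minimal, and it is finitely generated if $\varphi$ is a subshift \cite{MBT}.

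\subsection{The groups $G_\rho$}

The relation of $G_\rho$ to dihedral actions was observed by Le Boudec and Matte Bon \cite{LBMB}. We include the short verification.

A \emph{labelling} assigns a letter $a^{\pm1}$ to each point of $\Z$, and a letter $b^{\pm1}$ to each point of $\frac12+\Z$. It is \emph{quasi-periodic} if each of its finite subwords recurs with bounded gaps, and the formal inverse of each subword is again a subword. The group $G_\rho$ is generated by six homeomorphisms of $\R$. Each of them acts on all the intervals $[n,n+1]$, or on all the intervals $[n-\frac12,n+\frac12]$, by a fixed element of $F$ or by its mirror image, according to the exponent of the label of the midpoint. For quasi-periodic $\rho$ this group is simple \cite{HL}.

The dihedral group $D$ acts on labellings by $(dx)(t)=x(d^{-1}t)^{\sgn(d)}$. In this notation, the elements of $G_\rho$ have the following description.

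\begin{theorem}[{\cite[Theorem 1.8]{HLNR}}]
\label{thm:HLNR}
Let $\rho$ be quasi-periodic. A dyadic homeomorphism $f$ of $\R$ belongs to $G_\rho$ if and only if there is $k\in\N$ with the following property. Whenever $d\in D$ and $n\in\Z$ are such that $\rho$ and $d\rho$ agree on $[n-k,n+1+k]$, the maps $f$ and $dfd^{-1}$ agree on $[n,n+1]$.
\end{theorem}

\begin{lemma}
Let $\rho$ be quasi-periodic, and let $X_\rho$ be the closure of its set of integer translates. Then $X_\rho$ is a Cantor set on which the dihedral group acts freely and minimally, and $g\mapsto g_\rho$ is an isomorphism $G(X_\rho)\to G_\rho$.
\end{lemma}

\begin{proof}
Quasi-periodicity says that $X_\rho$ is minimal under translations and invariant under reflections. A reflection inverts the letter at its centre, so it fixes no labelling. If a nontrivial translation had a fixed point, then $X_\rho$ would be a single orbit of the translations, and some reflection would fix $\rho$. So the action is free, and the infinite minimal set $X_\rho$ is a Cantor set.

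The map $g\mapsto g_\rho$ is injective because the orbit of $\rho$ is dense. By compactness, $g_x|_{[0,1]}$ depends only on the restriction of $x$ to some interval $[-k,1+k]$. So $g_\rho\in G_\rho$ by Theorem \ref{thm:HLNR}. Conversely, the rule that defines a generator of $G_\rho$ makes sense for every $x\in X_\rho$, and it defines an element of $G(X_\rho)$.
\end{proof}

\section{The structure of $G(X)$}
\label{s:structure}

In this section $D$ acts freely on $X$, and $G=G(X)$. We construct the cuts and describe the subgroups attached to them.

\subsection{Cuts}

A subset of $X$ is \emph{complete} if it meets every orbit. By compactness, finitely many translates of a complete open set cover $X$. The sets in the next lemma are a version of the basic sets of Medynets \cite{Medynets}. If the action is minimal, one can simply take points in distinct orbits.

\begin{lemma}
\label{lem:cuts}
There is an uncountable family $(Z_i)_{i\in I}$ of nonempty closed subsets of $X$ such that:
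\begin{enumerate}
\item the sets $dZ_i$, for $(d,i)\in D\times I$, are pairwise disjoint;
\item every open neighbourhood of each $Z_i$ is complete.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $R\subset D$ be a finite symmetric set containing $1$. We construct a complete clopen set $M$ that is disjoint from $dM$ for all $d\in R\setminus\{1\}$. By freeness, $X$ is covered by clopen sets $W_1,\dots,W_r$, each with this disjointness property. Put $M_0=\emptyset$ and $M_l=M_{l-1}\cup(W_l\setminus RM_{l-1})$. Then $M=M_r$ has the disjointness property, and $RM=X$.

Next let $V_1,\dots,V_m$ be complete clopen sets, and let $S\subset D$ be finite. We claim that there are complete clopen sets $U_j\subset V_j$ such that the sets $sU_j$, for $s\in S$ and $1\leq j\leq m$, are pairwise disjoint. Choose a finite set $Q\subset D$ with $Q^{-1}V_j=X$ for all $j$. Choose $d_1,\dots,d_m\in D$ so that the sets $SQd_j$ are pairwise disjoint. By the first paragraph, there is a complete clopen set $M$ whose translates by the elements of $\bigcup_jSQd_j$ are pairwise disjoint. Choose locally constant maps $q_j:M\to Q$ with $q_j(x)d_jx\in V_j$, and put
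$$U_j=\{q_j(x)d_jx:x\in M\}.$$
This set is clopen and complete. If $sq_j(x)d_jx=s'q_{j'}(x')d_{j'}x'$, then the two group elements coincide and $x=x'$. Hence $j=j'$ and $s=s'$, which proves the claim.

Finally, write $D$ as an increasing union of finite sets $S_n$. Start from $U_\emptyset=X$, and at each step apply the claim to a list in which every set of the previous step appears twice. We obtain complete clopen sets $U_w$, indexed by finite binary words, such that $U_{w0},U_{w1}\subset U_w$, and such that the sets $sU_w$ with $s\in S_n$ and $|w|=n$ are pairwise disjoint. For an infinite binary word $i$, let $Z_i$ be the intersection of the $U_w$ over the prefixes $w$ of $i$. Item 1 holds by construction. Item 2 holds because every open neighbourhood of $Z_i$ contains one of these $U_w$.
\end{proof}

\begin{definition}
Fix such a family. Let $G_i\leq G$ consist of the elements that are the identity on a neighbourhood of $Z_i\times\{0\}$. For a finite nonempty $A\subset I$, set $G_A=\bigcap_{i\in A}G_i$ and $Z_A=\bigcup_{i\in A}Z_i$. Let $C_A$ be the image of $Z_A\times\{0\}$ in $\Lambda$.
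\end{definition}

By Item 1 of Lemma \ref{lem:cuts}, the space $C_A$ is homeomorphic to the disjoint union of the $Z_i$ for $i\in A$.

\subsection{Boxes and towers}

A \emph{box} is a set $B=W\times J$ whose translates under $D$ are pairwise disjoint, where $W\subset X$ is nonempty and clopen, and $J$ is an open dyadic interval. Each $f\in F'_J$ defines an element of $G$. It acts as $(x,t)\mapsto(x,f(t))$ on $B$, is extended equivariantly to the translates of $B$, and is the identity elsewhere. We denote the resulting copy of $F'_J$ by $F'_B$. To \emph{subdivide} a box is to partition $W$ into finitely many nonempty clopen sets.

For a complete clopen set $U$, put
$$O_U=(X\times\R)\setminus D(U\times\{0\}),\qquad\Lambda_U=O_U/D.$$
The set $O_U$ meets each line $\{x\}\times\R$ in a disjoint union of open intervals with integer endpoints, which we call the \emph{gaps} of $x$. They have uniformly bounded length, because finitely many translates of $U$ cover $X$.

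\begin{definition}
A \emph{tower over $U$} is a finite set $\cP$ of boxes such that the translates $dB$, for $(d,B)\in D\times\cP$, partition $O_U$. We write $G_\cP=\prod_{B\in\cP}F'_B\leq G$.

A tower $\cQ$ over $U'\subset U$ \emph{refines} $\cP$ if, whenever a box $W'\times J'\in\cQ$ meets a translate $W\times J$ of a box of $\cP$, we have $W'\subset W$.
\end{definition}

Towers exist over every $U$. Indeed, the set $W_J$ of points having $J$ as a gap is clopen, and $dW_J=W_{dJ}$. Every gap is a translate of exactly one interval $J=(0,n)$. The stabiliser of $J$ in $D$ has order at most two and acts freely on $W_J$, so it has a clopen fundamental domain $W'_J$. The nonempty sets $W'_J\times J$ form a tower.

If $W\times J$ is a box of any tower, then by connectedness $J$ is a gap of every point of $W$. So in the definition of refinement we also have $J\subset J'$. Only finitely many translates of boxes of $\cP$ meet a given box. Hence any tower over $U'\subset U$ refines $\cP$ after subdivision, and the towers over clopen neighbourhoods of $Z_A$ are directed by refinement.

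If $\cQ$ refines $\cP$, then $G_\cP\leq G_\cQ$. For $B\in\cP$ and $B'\in\cQ$, the $B'$-coordinate of the inclusion of $F'_B$ is
\begin{equation}
\label{eq:inclusion}
f\longmapsto\prod_{d\,:\,dB\cap B'\neq\emptyset}dfd^{-1}.
\end{equation}

\begin{proposition}
\label{prop:union}
The group $G_A$ is the directed union of the groups $G_\cP$, where $\cP$ ranges over the towers over clopen neighbourhoods of $Z_A$.
\end{proposition}

\begin{proof}
If $\cP$ is a tower over $U\supset Z_A$, then each element of $G_\cP$ is supported on a closed subset of $X\times\R$ contained in $O_U$. So $G_\cP\leq G_A$.

Conversely, let $g\in G_A$. By compactness, $g$ is the identity on $U\times(-\varepsilon,\varepsilon)$ for some clopen $U\supset Z_A$ and some $\varepsilon>0$. The set $U$ is complete by Lemma \ref{lem:cuts}. By equivariance, each $g_x$ is the identity near the endpoints of the gaps of $x$. Take a tower over $U$, and subdivide it until $g_x|_J$ is independent of $x\in W$ for each box $W\times J$. Then $g$ belongs to the group of this tower.
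\end{proof}

\subsection{The homology and bounded cohomology of $G_A$}

\begin{proposition}
\label{prop:GAbounded}
For all $n\geq1$ and all separable dual Banach $G_A$-modules $V$, we have $\HH^n_b(G_A;V)=0$.
\end{proposition}

\begin{proof}
A finitely generated subgroup $H\leq G_A$ lies in some $G_\cP$. Its projection to each factor $F'_J$ is supported in a compact dyadic interval $[r,s]\subset J$. Choose an element of $F'_J$ sending $r$ to the right of $s$. All of its positive powers move $[r,s]$ off itself. The product $t\in G_\cP$ of these elements satisfies the hypothesis of Theorem \ref{thm:ccc}.
\end{proof}

Let $K_A=\cH^1(\Lambda,C_A)=\cH^1_c(\Lambda\setminus C_A)$. For $A\subset A'$, extension by zero gives a map $K_{A'}\to K_A$.

\begin{pr[REDACTED]oposition}
\label{prop:GAhomology}
The group $G_A$ has no homology in odd degrees, and $\HH_{2n}(G_A)\cong\Sym^nK_A$, naturally in $A$.
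\end{proposition}

\begin{proof}
By Lemma \ref{lem:sym} and Proposition \ref{prop:union}, it suffices to find a natural isomorphism $\HH_2(G_A)\cong K_A$.

A box $B=W\times J$ embeds as an open subset of $\Lambda$, and the orientation of $J$ identifies $\cH^1_c(B)$ with $C(W,\Z)$. The constant function $1$, extended by zero, defines a class $[B]$ in $\cH^1_c$ of any open subset of $\Lambda$ containing $B$. This class is additive under subdivision, it does not change when $J$ is replaced by a subinterval, and $[dB]=\sgn(d)[B]$.

Let $\cP$ be a tower over $U$. The group $\HH_2(G_\cP)$ is free on the generators $z_B$ given by Lemma \ref{lem:gv}. Define
$$\theta_\cP:\HH_2(G_\cP)\to\cH^1_c(\Lambda_U)=\bigoplus_{W\times J\in\cP}C(W,\Z):z_B\mapsto[B].$$
This map is injective. Every element of the target lies in the image of $\theta_\cQ$ for some subdivision $\cQ$ of $\cP$.

Now let $\cQ$ be any tower refining $\cP$. For $B\in\cP$ and $B'\in\cQ$, let $m(B,B')$ be the sum of $\sgn(d)$ over all $d$ with $dB\cap B'\neq\emptyset$. By \eqref{eq:inclusion} and Lemma \ref{lem:gv}, the inclusion sends $z_B$ to $\sum_{B'}m(B,B')z_{B'}$. On the other hand, the nonempty sets $B\cap d^{-1}B'$ form a subdivision of $B$, and each of them has class $\sgn(d)[B']$. Therefore $[B]=\sum_{B'}m(B,B')[B']$.

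So the maps $\theta_\cP$ are compatible with refinement, and in the limit they give an isomorphism
$$\HH_2(G_A)\cong\varinjlim_U\cH^1_c(\Lambda_U).$$
The right hand side is $K_A$, because $\Lambda\setminus C_A$ is the directed union of the open sets $\Lambda_U$. Since $\theta_\cP$ does not depend on $A$, the isomorphism is natural.
\end{proof}

\section{Proof of Theorems \ref{thm:homology} and \ref{thm:bounded}}

The next proposition allows us to pass from the subgroups $G_A$ to $G$.

\begin{proposition}
\label{prop:main}
Suppose that $D$ acts freely on $X$. Then $(G_i)_{i\in I}$ is an independent family of subgroups of $G=G(X)$.
\end{proposition}

We first deduce the results of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:homology}]
Choose a countably infinite subset of $I$ and identify it with $\N$. By Lemma \ref{lem:ss} and Propositions \ref{prop:GAhomology} and \ref{prop:main}, there is a spectral sequence converging to $\HH_\bullet(G)$ whose odd rows vanish, with
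$$E^2_{p,2n}=h_p(\Sym^nK_\bullet).$$
The space $\Lambda$ is connected, while $C_A$ is compact and totally disconnected. So the exact sequence of the pair $(\Lambda,C_A)$ reads
$$0\to\Z\to\bigoplus_{i\in A}C(Z_i,\Z)\to K_A\to K\to0,$$
and it is natural in $A$. Each $C(Z_i,\Z)$ is free with a basis containing the constant function $1$, as one sees by successively splitting $Z_i$ into clopen pieces. The group $K$ is torsion-free, as is the first integral \v{C}ech cohomology of any compact space. Lemma \ref{lem:koszul} therefore gives
$$E^2_{0,2n}\cong\Sym^nK,\qquad E^2_{1,2n}\cong\Sym^{n-1}K,$$
and all other terms vanish. As only the first two columns are nonzero, there are no further differentials. There is at most one nonzero term in each total degree, so $\HH_{2n}(G)\cong\Sym^nK$ and $\HH_{2n+1}(G)\cong\Sym^{n-1}K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Suppose that the action is free. For separable $V$, apply Proposition \ref{prop:criterion}, whose hypotheses hold by Propositions \ref{prop:GAbounded} and \ref{prop:main}. Now let $V$ be reflexive. Since $G$ is countable, a bounded cocycle takes its values in a separable closed invariant subspace. This subspace is reflexive, hence a dual module, so the cocycle has a bounded primitive.

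Suppose instead that $D$ is cyclic and that $x\in X$ is periodic. Then all the maps $g_x$ commute with a fixed nontrivial translation. So the translation number $\tau(g)=\lim_n g_x^n(0)/n$ is a homogeneous quasimorphism on $G$. Choose dyadic homeomorphisms $f$ and $h$ that commute with $t\mapsto t+1$, fix $\Z$ and $\frac12+\Z$ respectively, and move all other points to the right. As constant families they belong to $G$. We have $\tau(f)=\tau(h)=0$. But $\tau(fh)>0$, since $fh$ moves every point to the right. Thus $\tau$ is not a homomorphism, and its coboundary is nonzero in $\HH^2_b(G;\R)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:integral}]
Gersten's exact sequence \cite[Proposition 1.1]{Gersten} contains
$$\HH^{m-1}_b(G;\R)\to\HH^{m-1}(G;\R/\Z)\to\HH^m_b(G;\Z)\to\HH^m_b(G;\R).$$
For $m\geq2$ the outer terms vanish by Theorem \ref{thm:bounded}. As $\R/\Z$ is divisible, we get $\HH^m_b(G;\Z)\cong\Hom(\HH_{m-1}(G),\R/\Z)$. Now apply Theorem \ref{thm:homology}.
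\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

We show that the germ of any element along one cut can be realised without disturbing finitely many other cuts.

\begin{lemma}
\label{lem:germ}
Let $A\subset I$ be finite and nonempty, let $i\in I\setminus A$, and let $g\in G$. Then there is $h\in G_A$ with $hG_i=gG_i$.
\end{lemma}

\begin{proof}
By compactness of $X$, there is an open dyadic interval $J$ that contains $[-1,1]$ and all the intervals $g_x([-1,1])$. The set $R=\{d\in D:d\overline J\cap\overline J\neq\emptyset\}$ is finite. By Lemma \ref{lem:cuts}, the compact sets $dZ_i$ for $d\in R$ are pairwise disjoint, and they are disjoint from $Z_A$. So $Z_i$ has a clopen neighbourhood $U$ with the same two properties.

The first property says that $U\times J$ is a box. The second implies that the closed set $D(U\times\overline J)$ is disjoint from $Z_A\times\{0\}$, because $0\in d\overline J$ forces $d\in R$.

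Partition $U$ into clopen sets $U_1,\dots,U_r$ on each of which $x\mapsto g_x|_{[-1,1]}$ is constant. Extend the value taken on $U_l$ to an element of $F'_J$, and let $h_l$ be the corresponding element of $F'_{U_l\times J}\leq G$. The product $h=h_1\cdots h_r$ is the identity outside $D(U\times\overline J)$, so $h\in G_A$. It agrees with $g$ on $U\times[-1,1]$, so $h^{-1}g\in G_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We argue by induction on the number of factors, the case of one factor being clear. Consider a point of $\big(\prod_{j\in A}G/G_j\big)\times G/G_i$ with $i\notin A$. By induction, we may translate it so that its coordinates in $A$ are the trivial cosets. By Lemma \ref{lem:germ}, an element of $G_A$ then takes the last coordinate to the trivial coset, and it fixes the others.
\end{proof}

\end{document}
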